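\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The EM algorithm for Gaussian data]{Convergence and non-convergence of the EM algorithm for Gaussian data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the EM algorithm for a multivariate normal sample with missing values, allowing the covariance matrix to become singular. If the model is identifiable and the likelihood bounded, then for almost all data every EM sequence converges, and almost every sequence converges to a strict local maximum, at a speed which we determine. For exceptional data convergence fails: we give a sample for which almost every EM sequence started near the maximum of the likelihood has no limit. We also prove convergence in factor analysis for almost all data, Heywood cases included.
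\end{abstract}
\maketitle

\section{Introduction}
The EM algorithm \cite{dlr} is run in the expectation that its iterates settle at a local maximum of the likelihood. The general theory promises less. Likelihood values increase, and accumulation points in the interior of the parameter domain are stationary \cite{wu}, but the sequence may have no limit. The examples of non-convergent bounded sequences that we know use an inexact M step \cite{boyles}, an M step with several solutions \cite{vaida}, or a model which is not definable in any o-minimal structure \cite{noll}. They leave open whether failure is possible for a standard model with an exact and unique M step.

Noll \cite{noll} recently combined the proximal interpretation of EM \cite{ch,tseng} with the Kurdyka-\L ojasiewicz inequality. For definable exponential families he proves convergence of the conditional laws of the missing data and, under further conditions, of the parameters. He assumes \emph{interiority}, meaning that the iterates stay in a compact subset of the open parameter domain, and he leaves the behavior at the boundary unresolved. In Gaussian models interiority excludes singular limiting covariances. Such limits occur for open sets of data, and in factor analysis they are familiar as Heywood cases. Recent boundary results for Bregman methods \cite{cfs} cover separable kernels which remain finite at the boundary. The Gaussian kernel is $-\log\det$, and it is shown in \cite{cfs} that the inequality used there fails already for $-\log$.

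We treat the boundary for one of the original applications of EM, the multivariate normal sample with missing values \cite{ow,dlr}. We assume only that the pattern of missing entries makes the model identifiable and the likelihood bounded. Then for almost all data the iterates converge from every starting point (Theorem \ref{thm_conv}), and from almost every starting point the limit is a strict local maximum (Theorem \ref{thm_max}). At a singular limit the error after $k$ steps is $k^{-\min(1,\lambda)+o(1)}$, where $\lambda>0$ is an eigenvalue computed from the likelihood, and $\lambda$ can be arbitrarily small. For factor analysis with non-negative degrees of freedom we also obtain convergence from every starting point for almost all data (Theorem \ref{thm_fa}).

The restriction to almost all data cannot be removed. Theorem \ref{thm_fail} gives $88$ cases of six variables, with integer entries, for which \emph{almost every} EM sequence started near the maximum of the likelihood fails to converge. The model is an unconstrained, identifiable and definable exponential family, the M step is unique, means and covariances stay bounded, and the likelihood tends to its global maximum. For an open set of starting points the iterates travel forever around a circle, and the conditional laws of the missing data do so too. Definability therefore does not guarantee convergence once interiority is dropped. Non-convergent mirror descent sequences are known for specially constructed kernels \cite{bp}. Here the algorithm and the model are prescribed, and only the data can be chosen.

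The difficulty in all these results is that EM cannot move the kernel of a singular covariance matrix. Even at a non-degenerate maximum on the boundary, the EM map has a continuum of fixed points and its derivative has the eigenvalue $1$. Arguments based on isolated fixed points \cite{wu,vaida}, or on linear instability of saddle points \cite{jin,lee}, are therefore insufficient. We show that the vanishing variances behave like $1/k$ and act as step sizes for the motion of the kernel. This brings in ideas used for gradient methods with prescribed vanishing steps \cite{ppw}. The closest work on Gaussian EM that we know is \cite{ddk}, which treats a correctly specified one-factor model and shows that the boundary is avoided there.

Section \ref{sect_prep} collects tools, and Section \ref{sect_EM} sets up the algorithm. Critical points for generic data are described in Section \ref{sect_generic}. Convergence is proved in Section \ref{sect_conv}, saddle points and speed follow in Section \ref{sect_saddle}, and factor analysis in Section \ref{sect_fa}. The counterexample occupies Section \ref{sect_fail}.

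\section*{Notation}
Matrices carry the scalar product $\langle U,V\rangle=\tr(U^TV)$ and the norm $|U|$. For an index set $P$, $\Gamma_P$ is the principal submatrix. A $P\times P$ matrix such as $\Gamma_P^{-1}$ is padded with zeros when combined with larger matrices. Unit vectors are $e_j$, and a superscript $+$ marks the next iterate. We write $u\asymp v$ when $u/v$ lies between positive constants. Null sets are those of Lebesgue measure.

\section{Preparation}\label{sect_prep}

\subsection{Semi-algebraic sets}
We use the dimension theory of semi-algebraic sets \cite{bcr}. A set whose fibers over a base of dimension $s$ have dimension at most $t$ has dimension at most $s+t$. Under a semi-algebraic map into $\mathbb R^s$, a set of dimension less than $s$ has null image, and a set of dimension at most $s$ has finite fibers over almost every point. A semi-algebraic set has finitely many components, each connected by piecewise smooth arcs. Hence \emph{a smooth function with rational gradient on an open semi-algebraic set has finitely many critical values}.

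We also recall that the accumulation points of a bounded sequence whose steps tend to zero form a connected set.

\subsection{Recursions with small steps}
The next two lemmas are versions of the classical Perron and invariant cone arguments.

\begin{lemma}\label{perron}
Let $\Lambda$ be self-adjoint on a euclidean space, with least eigenvalue $\lambda$ and corresponding eigenprojection $\pi$. Suppose
\[
B_{k+1}=B_k-k^{-1}\Lambda B_k+o(k^{-1}|B_k|)+O(k^{-2}).
\]
Then $|B_k|\le k^{-\min(1,\lambda)+o(1)}$. If $\lambda<\gamma<1$ and $\Lambda$ has no eigenvalue in $(\lambda,\gamma]$, then either $B_k=O(k^{-\gamma})$, or else $|B_k|=k^{-\lambda+o(1)}$ and $|\pi B_k|/|B_k|\to1$.
\end{lemma}

\begin{proof}
For $\gamma<\min(1,\lambda)$ the increments of $k^\gamma|B_k|$ are eventually bounded above by $O(k^{\gamma-2})$, which is summable. This gives the first claim.

For the second put $u_k=k^\gamma|\pi B_k|$ and $w_k=k^\gamma|B_k-\pi B_k|$. There are $c>0$ and $\eps_k\to0$ such that for large $k$
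\[
u_{k+1}\ge(1+\tfrac ck)u_k-\tfrac{\eps_k}k(u_k+w_k+1),\qquad
w_{k+1}\le(1-\tfrac ck)w_k+\tfrac{\eps_k}k(u_k+w_k+1).
\]
If $u_k\le w_k+1$ for all large $k$, the second inequality shows that $w_k$, and hence $u_k$, is bounded. Otherwise $t_k=(w_k+1)/u_k\le1$ for arbitrarily large $k$. At such an index $t_{k+1}\le(t_k+2\eps_k/k)/(1+c/(2k))$. So $t_k\le1$ persists and $t_k\to0$. Then $|\pi B_{k+1}|=(1-(\lambda+o(1))/k)|\pi B_k|$, which gives the second alternative.
\end{proof}

\begin{lemma}\label{cone}
Let $E$ be a matrix with real spectrum and largest eigenvalue $\chi$. Fix $0<\rho<1$ and $C,\eta>0$, and let $\eps>0$ be sufficiently small. Suppose that for $k\ge k_0$ we have $0<s_k\le\eps$ and
\begin{equation}\label{eq_cone}
|\alpha_{k+1}|\le\rho|\alpha_k|+C\eps|z_k|,\qquad
|z_{k+1}-z_k-s_kEz_k|\le Cs_k(\eps|z_k|+|\alpha_k|).
\end{equation}
If $\alpha_{k_0}=0$ and $z_{k_0}$ is an eigenvector for $\chi$, then $|z_k|\ge c\prod_{k_0\le j<k}(1+(\chi-\eta)s_j)$ for some $c>0$.
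\end{lemma}

\begin{proof}
Write $z=u+w$, with $u$ in the generalized eigenspace of $\chi$ and $w$ in the complementary invariant subspace. Choose a scalar product making these orthogonal, with $\langle Eu,u\rangle\ge\chi_1|u|^2$ and $\langle Ew,w\rangle\le\chi_2|w|^2$, where $\chi_1>\max(\chi_2,\chi-\eta)$. If $|w_k|\le|u_k|$ and $|\alpha_k|\le\sqrt\eps|u_k|$, then
\[
|u_{k+1}|\ge(1+(\chi_1-C'\sqrt\eps)s_k)|u_k|,\qquad
|w_{k+1}|\le(1+(\chi_2+C'\sqrt\eps)s_k)|u_k|,
\]
and $|\alpha_{k+1}|\le(\rho\sqrt\eps+C'\eps)|u_k|$, with $C'$ independent of $\eps$. For small $\eps$ both conditions pass to $k+1$, and the claim follows by induction.
\end{proof}

\section{EM algorithm}\label{sect_EM}

\subsection{Normal samples with missing values}
We fit the law $N(\mu,\Sigma)$ to $n$ incompletely observed cases of variables $X_1,\dots,X_d$. Adjoin the constant variable $X_0=1$, which is always observed, and use as parameter the matrix of second moments
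\[
\Gamma=\begin{pmatrix}1&\mu^T\\ \mu&\Sigma+\mu\mu^T\end{pmatrix}.
\]
The \emph{pattern} of case $i$ is the set $P\ni0$ of its observed indices, and $y_i\in\mathbb R^P$ is its observed vector. For each pattern occurring in the sample, let $n_P$ be its number of cases, $w_P=n_P/n$, and $S_P$ the average of $y_iy_i^T$ over these cases. The letter $Q$ denotes patterns that are maximal under inclusion. We assume throughout:
\begin{enumerate}
\item[(H1)] Any two indices belong to a common pattern.
\item[(H2)] $n_Q\ge|Q|$ for every maximal pattern $Q$.
\end{enumerate}
We call the data \emph{admissible} if $S_Q\succ0$ for all maximal $Q$. By (H2) almost all data are admissible.

\begin{remark}
Hypothesis (H1) is identifiability. If (H2) fails for $Q$, then for almost all data the $y_i$ with pattern $Q$ are orthogonal to a vector with support exactly $Q$. The likelihood is then unbounded near a matrix $\Gamma\succeq0$ whose kernel is spanned by this vector.
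\end{remark}

Up to a constant, $-2/n$ times the log-likelihood is
\[
f(\Gamma)=\sum_Pw_P\left[\log\det\Gamma_P+\tr(\Gamma_P^{-1}S_P)\right].
\]
This function is analytic on the open set of symmetric matrices with all $\Gamma_P\succ0$. Its gradient is
\[
G=G(\Gamma)=\sum_Pw_P(K_P-N_P),\qquad K_P=\Gamma_P^{-1},\quad N_P=K_PS_PK_P.
\]
We minimize $f$ over
\[
\cK=\{\Gamma\succeq0:\ \Gamma_{00}=1,\ \Gamma_P\succ0\text{ for all patterns }P\},
\]
and write $\cK^\circ$ for the positive definite matrices in $\cK$. An EM step replaces $\Gamma\in\cK^\circ$ by the average of the matrices $\mathbb E_\Gamma[XX^T|y_i]=\Gamma-\Gamma K_P\Gamma+\Gamma K_Py_iy_i^TK_P\Gamma$. Thus
\begin{equation}\label{T}
\Gamma^+=T(\Gamma)=\Gamma-\Gamma G\Gamma .
\end{equation}
An \emph{EM sequence} is an orbit $\Gamma_k$ of $T$ starting in $\cK^\circ$, and $G_k=G(\Gamma_k)$. From $K_P\Gamma e_0=e_0$ we get the identity
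\begin{equation}\label{zero}
(\Gamma G\Gamma)_{00}=\Gamma_{00}-1 ,
\end{equation}
so the constraint $\Gamma_{00}=1$ needs no multiplier. We call $\Gamma\in\cK$ \emph{critical} if $G\Gamma=0$, which means that $f$ is stationary on the manifold of symmetric matrices of the same rank. If also $G\succeq0$, then $\Gamma$ is a Karush-Kuhn-Tucker (KKT) point. Fixed points of $T$ need only satisfy $\Gamma G\Gamma=0$.

\subsection{Descent}

\begin{lemma}\label{compact}
For admissible data the sublevel sets of $f$ in $\cK$ are compact, and $T(\cK^\circ)\subset\cK^\circ$.
\end{lemma}

\begin{proof}
Let $l_Q\le L_Q$ be the extreme eigenvalues of $\Gamma_Q$. For $P\subset Q$ we have $\log\det\Gamma_P\ge|P|\log l_Q$. Hence, with constants $c,C_Q>0$,
\[
f(\Gamma)\ge\sum_Q\left[w_Q\log(L_Q/l_Q)+C_Q\log l_Q+c/l_Q\right].
\]
On a sublevel set all $l_Q,L_Q$ therefore stay in a compact subset of $(0,\infty)$, which gives compactness. If $\Gamma\succ0$ and $T(\Gamma)v=0$, then $v^TX=0$ almost surely given each $y_i$. For a maximal $Q$ this forces $v$ to be supported on $Q$ with $S_Qv=0$, so $v=0$.
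\end{proof}

\begin{lemma}\label{descent}
Consider an EM sequence for admissible data, and put $g_k=|\Gamma_k^{1/2}G_k|$. Then $\Gamma_{k+1}-\Gamma_k\to0$, and
\begin{equation}\label{dual}
\Gamma_{k+1}^{-1}-\Gamma_k^{-1}=G_k+O(g_k^2),\qquad \frac1k\sum_{j<k}g_j^2\to0 .
\end{equation}
In particular, some accumulation point is critical.
\end{lemma}

\begin{proof}
Put $E_k=\Gamma_k^{1/2}G_k\Gamma_k^{1/2}$, so that $\Gamma_{k+1}=\Gamma_k^{1/2}(I-E_k)\Gamma_k^{1/2}$. The log-likelihood gains at least as much as the expected complete data log-likelihood \cite{dlr}. Here this reads
\[
f(\Gamma_k)-f(\Gamma_{k+1})\ge-\tr E_k-\log\det(I-E_k).
\]
Since $f$ is bounded below, $E_k\to0$ and $\sum|E_k|^2<\infty$. The first assertion follows, and so does the first part of \eqref{dual}, because
\[
\Gamma_{k+1}^{-1}-\Gamma_k^{-1}=G_k+G_k\Gamma_k^{1/2}(I-E_k)^{-1}\Gamma_k^{1/2}G_k .
\]
These increments are bounded, so $\Gamma_k\succeq(c/k)I$ for some $c>0$. Therefore $|E_k|^2\ge cg_k^2/k$ and $\sum g_k^2/k<\infty$. Kronecker's lemma finishes the proof.
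\end{proof}

\subsection{Fisher information of missing data}
The affine space in the next lemma corresponds to the dimension reduction for the conditional family in \cite[Sect.~5]{noll}.

\begin{lemma}\label{subm}
For admissible data, $T$ takes its values in an affine space $\cX\subset\{\Gamma_{00}=1\}$ with the following properties.
\begin{enumerate}
\item[(a)] The equations of $\cX$ involve only entries $\Gamma_{ij}$ with $i,j$ in every maximal pattern.
\item[(b)] The starting points whose EM sequence meets a given null subset of $\cX$ at some time $k\ge1$ form a null subset of $\cK^\circ$.
\end{enumerate}
Moreover, the eigenvalues of $DT(\Gamma)$ are real and non-negative for every $\Gamma\in\cK$.
\end{lemma}

\begin{proof}
For $\Gamma\succ0$ the conditional density of the missing coordinates is proportional to $\exp(-X^T\Gamma^{-1}X/2)$. Differentiation gives $DT(\Gamma)U=\mathcal I(\Gamma^{-1}U\Gamma^{-1})$, where
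\[
\langle U,\mathcal IU'\rangle=\frac1{2n}\sum_i\Cov_\Gamma(X^TUX,X^TU'X\,|\,y_i).
\]
So $DT$ is the product of a positive semidefinite and a positive definite operator. This proves the last assertion on $\cK^\circ$, and on $\cK$ by continuity.

The kernel $\mathcal N$ of $\mathcal I$ consists of those $U$ for which, in each case of the sample, $X^TUX$ does not depend on the missing coordinates. It is independent of $\Gamma$ and contains $e_0e_0^T$. For $U\in\mathcal N$ the rational function $\langle U,T(\Gamma)\rangle$ is constant, and these equations define $\cX$. If $Q$ is maximal with complement $Q'$, then $U_{Q'}=0$ and $U_{Q'Q}y_i=0$ for all cases with pattern $Q$. These $y_i$ span $\mathbb R^Q$, so $U$ is supported on $Q\times Q$. This is (a).

If $U\in\mathcal N^\perp$ and $DT(\Gamma)U=0$, then $\langle U,\Gamma^{-1}U\Gamma^{-1}\rangle=0$, so $U=0$. Thus $DT(\Gamma)$ maps the direction space $\mathcal N^\perp$ of $\cX$ onto itself. Every $T^k:\cK^\circ\to\cX$ is therefore a submersion, which gives (b).
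\end{proof}

\section{Critical points for generic data}\label{sect_generic}

\begin{definition}
A critical point $\Gamma$ with $\dim\ker\Gamma=m$ is \emph{non-degenerate} if
\begin{enumerate}
\item[(N1)] $G(\Gamma)$ has rank $m$;
\item[(N2)] the Hessian of $f$ at $\Gamma$ is non-singular on the space $\{U=U^T:\ker U\supset\ker\Gamma\}$;
\item[(N3)] the restriction of $f$ to the manifold of symmetric matrices of the same rank has non-singular Hessian at $\Gamma$.
\end{enumerate}
Admissible data are \emph{generic} if all critical points are non-degenerate and no two have the same value.
\end{definition}

\begin{proposition}\label{generic}
Almost all data are generic.
\end{proposition}

\begin{proof}
1) The function $f$ depends on the data through $p=(z,S)$, where $z$ lists the observations in non-maximal patterns and $S=(S_Q)_Q$. Let $p$ range over the affine space $\mathcal P$ in which the $S_Q$ are arbitrary symmetric matrices with $(S_Q)_{00}=1$. By (H2) the polynomial map from the data to $\mathcal P$ has an open set in its image, so it is a submersion almost everywhere. It thus suffices to show that the exceptional $p$ form a null set.

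2) Fix $\Gamma\in\cK$ and $z$. The map $S\mapsto G$ is affine, with linear part independent of $z$. By \eqref{zero} it takes values in the hyperplane $\mathcal H=\{N:(\Gamma N\Gamma)_{00}=0\}$. Varying $S_Q$ changes $G$ by an arbitrary element of $\mathcal H$ supported on $Q\times Q$. By (H1) each element of $\mathcal H$ is a sum of matrices with such supports, and adding multiples of $e_0e_0^T$ brings the summands into $\mathcal H$. Hence the map is onto $\mathcal H$.

Let $\cK_m\subset\cK$ consist of the matrices with kernel of dimension $m$. It has codimension $m(m+1)/2$ in $\{\Gamma_{00}=1\}$. For $\Gamma\in\cK_m$, the solutions of $G\Gamma=0$ form a subspace of $\mathcal H$ of dimension $m(m+1)/2$. So the set $\mathcal P_\Gamma$ of those $p$ for which $\Gamma$ is critical is a polynomial image of a euclidean space of dimension $\dim\mathcal P-\dim\cK_m$.

3) Each of (N1)--(N3) fails on the zero set of a polynomial on $\mathcal P_\Gamma$. We show that none of these polynomials vanishes identically. For (N1) this follows from surjectivity. For the other two, assign to each non-maximal $P$ a maximal $P'\supset P$. Give all cases with pattern $P$ the value $\Gamma_Pe_0$, so that $N_P=e_0e_0^T$, and define $S_Q$ by
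\[
w_QN_Q=w_QK_Q+\sum_{P:\,P'=Q}w_P(K_P-e_0e_0^T).
\]
Then $(S_Q)_{00}=1$ and $G=0$. The Hessian of $f$ in direction $U$ is
\begin{align*}
&\sum_Pw_P\left[2\tr(UK_PUN_P)-\tr(UK_PUK_P)\right]\\
&\qquad=\sum_Pw_P\tr(UK_PUK_P)+2\sum_{P\text{ non-maximal}}w_P\tr\big(U(K_{P'}-K_P)U(K_P-e_0e_0^T)\big).
\end{align*}
Since $K_{P'}\succeq K_P\succeq e_0e_0^T$, this is positive for $U\ne0$ by (H1). As $G=0$, both (N2) and (N3) hold.

The pairs $(\Gamma,p)$ with $\Gamma$ a degenerate critical point therefore form a semi-algebraic set of dimension less than $\dim\mathcal P$. Its projection to $\mathcal P$ is null.

4) By (N3), \eqref{zero} and the implicit function theorem, the non-degenerate critical points lie on countably many analytic branches $p\mapsto\Gamma(p)$ of constant rank, each defined on a ball. Suppose two branches $\Gamma,\Gamma'$ have equal values on a set of positive measure. By analyticity the values agree on the intersection of the two balls. Differentiate this identity with respect to $S_Q$. The derivatives of the branches drop out by criticality, and we get $\Gamma_Q^{-1}-(\Gamma'_Q)^{-1}=ce_0e_0^T$ for some $c$. Thus $\Gamma'_Q-\Gamma_Q=c\,\Gamma_Qe_0e_0^T\Gamma'_Q$, and the entry $00$ gives $c=0$. By (H1) the branches coincide. Hence distinct critical points have equal values only for a null set of $p$.
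\end{proof}

\section{Convergence without interiority}\label{sect_conv}

\begin{theorem}\label{thm_conv}
{\bf (Convergence from every starting point).}
Assume {\rm(H1)} and {\rm(H2)}. For generic data, hence for almost all data, every EM sequence converges to a KKT point $\Gamma_*\in\cK$, and $k^{-1}\Gamma_k^{-1}\to G(\Gamma_*)$.
\end{theorem}

\begin{proof}
1) By Lemmas \ref{compact} and \ref{descent}, the set $\Omega$ of accumulation points is compact and connected, consists of fixed points, and contains a critical point $\Gamma_*$. Since $f$ is constant on $\Omega$, there is no other critical point in $\Omega$. Put $G_*=G(\Gamma_*)$.

2) Every subsequence along which $g_j\to0$ converges to $\Gamma_*$. So for each $\eps>0$ there is $C$ with $|G_j-G_*|\le\eps+Cg_j^2$ for large $j$. Averaging \eqref{dual} gives $k^{-1}\Gamma_k^{-1}\to G_*$. In particular $G_*\succeq0$, and
\[
\Gamma_kG_*=\Gamma_k(G_*-k^{-1}\Gamma_k^{-1})+k^{-1}I\to0 .
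\]

3) By (N1) the range of $G_*$ is $\ker\Gamma_*$. Hence $\Omega$ lies in the space $\mathcal F=\{U=U^T:\ker U\supset\ker\Gamma_*\}$. A point $\Gamma\in\Omega$ close to $\Gamma_*$ then has the same kernel as $\Gamma_*$, and its fixed point equation $\Gamma G\Gamma=0$ says that it is stationary for $f|_{\mathcal F}$. By (N2), $\Gamma_*$ is an isolated stationary point of $f|_{\mathcal F}$. It is thus isolated in the connected set $\Omega$, so $\Omega=\{\Gamma_*\}$.
\end{proof}

\begin{remark}
Averaging the dual variable is a familiar way to show that an existing limit is a KKT point, see \cite{abb,cfs}. Here we use it before convergence is known, to confine the accumulation points to one face of the semidefinite cone.
\end{remark}

\section{Saddle points and rate of convergence}\label{sect_saddle}

\subsection{The EM map near the boundary}\label{sect_nf}
Let $\Gamma_*$ be a KKT point satisfying (N1), with kernel of dimension $m$ and rank $r$. A linear change of variables $X\mapsto LX$ preserves the form of \eqref{T}. Choose it so that
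\[
\Gamma_*=\diag(I_r,0),\qquad G(\Gamma_*)=\diag(0,I_m),
\]
and so that the variables of one maximal pattern $Q$ are combinations of the first $r$ new variables. The latter is possible because the $Q\times Q$ block of $\Gamma_*$ is positive definite. Near $\Gamma_*$ write
\[
\Gamma=\Pi\diag(A,Y)\Pi^T,\qquad \Pi=\begin{pmatrix}I&0\\B&I\end{pmatrix}.
\]
Thus $B$ holds the coefficients, and $Y$ the residual covariance, in the regression of the last $m$ variables on the first $r$. By Lemma \ref{subm}(a), $\cX$ is given by affine equations in $A$ alone.

With $\tilde G=\Pi^TG\Pi$, the partial gradients of $f$ are $f_A=\tilde G_{11}$, $f_B=2\tilde G_{21}A$ and $f_Y=\tilde G_{22}$. Substitution in \eqref{T} gives
\begin{equation}\label{ABY}
A^+=A-Af_AA,\qquad B^+=B-Y\Phi,\qquad Y^+=Y-YRY,
\end{equation}
where $\Phi=\frac12f_B(A^+)^{-1}$ and $R=f_Y+\Phi A^+\Phi^T$. At $\Gamma_*$ we have $f_A=0$, $\Phi=0$ and $R=I$.

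Second derivatives below are taken at $\Gamma_*$. Put $H=f_{AA}$. The derivative of \eqref{ABY} at $\Gamma_*$ is block triangular with diagonal blocks $I-H,I,I$. So $H\preceq I$ by Lemma \ref{subm}. When $H\succ0$ we set
\begin{equation}\label{Lambda}
a=A-I+H^{-1}(f_{AB}B+f_{AY}Y),\qquad \Lambda=\tfrac12(f_{BB}-f_{BA}H^{-1}f_{AB}),
\end{equation}
and for $m\ge1$ we let $\lambda$ be the least eigenvalue of the self-adjoint operator $\Lambda$. In the coordinates $x=(a,B,Y)$ the EM map is analytic and has the form
\begin{equation}\label{nf}
\begin{gathered}
a^+=(I-H)a+O(|x|^2),\qquad B^+=M(x)(B-Y\Phi(x)),\qquad Y^+=Y-YR(x)Y,\\
0\prec H\preceq I,\qquad \Phi(x)=\Lambda B+O(|a|+|Y|+|B|^2),\qquad R(0)=I,
\end{gathered}
\end{equation}
with $M(x)=I$. Moreover,
\begin{equation}\label{taylor}
f(\Gamma)-f(\Gamma_*)=\tr Y+\tfrac12\langle a,Ha\rangle+\langle B,\Lambda B\rangle+O(|Y||x|+|x|^3).
\end{equation}
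In these coordinates $\cX$ is a linear space. It contains the range of the linear part of \eqref{nf}, hence all vectors $(0,B,Y)$.

The factor $M$ is included for use in Section \ref{sect_fail}. We call an orbit of \eqref{nf}, defined for all large $k$, \emph{collapsing} if $x_k\to0$ and $kY_k\to I$.

\begin{lemma}\label{local}
Consider an analytic map \eqref{nf}, where the $M(x)=I+O(|x|^2)$ are linear operators.
\begin{enumerate}
\item[(a)] Along a collapsing orbit, $a_k=O(k^{-1}+|B_k|^2)$ and
\[
Y_k\Phi(x_k)=k^{-1}\Lambda B_k+o(k^{-1}|B_k|)+O(k^{-2}).
\]
\item[(b)] Let $\lambda<\gamma<1$, and suppose $M\equiv I$ or $\gamma>\frac12$. Let $\cX$ be an invariant linear space containing all $(0,B,Y)$. There is a null subset of $\cX$ which is met by every collapsing orbit in $\cX$ with $B_k=O(k^{-\gamma})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $t_k=k^{-1}+|B_k|^2$. Since $B_{k+1}-B_k=o(|B_k|+k^{-1})$, we have $t_{k+1}/t_k\to1$. Also $|a_{k+1}|\le\rho|a_k|+Ct_k$ for large $k$, with $\rho<1$. So $a_k/t_k$ is bounded, and the second formula follows.

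(b) At time $k$ use the variable $v=kY$, for which $v^+=(1+k^{-1})(v-k^{-1}vRv)$. For $k\ge1/\eps$ let $\mathcal W_k$ be the convex set where $|x|\le\eps$ and $|v-I|\le\eps$. If $M\not\equiv I$, require also $|x|^2\le\eps/k$. The term $(M-I)(B-Y\Phi)$ then has derivative $O(\eps/k)$. Each orbit under consideration lies in $\mathcal W_k$ for all large $k$.

Take two orbits lying in $\mathcal W_k$, and let $\alpha=\delta a$ and $z=(\delta B,\delta v)$ be their differences. Differentiating \eqref{nf} along the segment between them gives \eqref{eq_cone}, with $C$ and $\rho$ independent of $\eps$, with $s_k=1/k$, and with
\[
E(\delta B,\delta v)=\big(-\Lambda\,\delta B,\ -\delta v-\partial_BR(0)\delta B\big).
\]
The spectrum of $E$ is real, and its largest eigenvalue is $-\lambda$. Fix an eigenvector $(B',v')$ and $0<\eta<\gamma-\lambda$, and take $\eps$ small.

For $k_0\ge1/\eps$ let $\mathcal Z_{k_0}$ be the Borel set of points $x_{k_0}$ of those orbits under consideration which lie in $\mathcal W_k$ for all $k\ge k_0$. Suppose two of its points differ by a non-zero multiple of $(0,B',v'/k_0)$. Lemma \ref{cone} gives $|z_k|\ge ck^{-\lambda-\eta}$. On the other hand, $\delta B_k$ and $\delta a_k$ are $O(k^{-\gamma})$ by (a), and
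\[
|\delta v_{k+1}|\le\big(1-(1-C\eps)/k\big)|\delta v_k|+O(k^{-1-\gamma}).
\]
Since $1-C\eps>\gamma$, this yields $z_k=O(k^{-\gamma})$, a contradiction. So $\mathcal Z_{k_0}$ meets each line of a fixed direction in $\cX$ at most once, and it is null by Fubini's theorem. Take the union over $k_0$.
\end{proof}

\subsection{Convergence to local maxima}

\begin{theorem}\label{thm_max}
{\bf (Local maxima and speed).}
Assume {\rm(H1)} and {\rm(H2)}, and let the data be generic. For almost every starting point the limit $\Gamma_*$ of the EM sequence is a strict local maximum of the likelihood on $\cK$, and the following hold.
\begin{enumerate}
\item[(a)] If $\Gamma_*$ is non-singular, convergence is R-linear.
\item[(b)] If $\Gamma_*$ has a kernel of dimension $m\ge1$, then $\lambda>0$ and
\[
|\Gamma_k-\Gamma_*|=k^{-\min(1,\lambda)+o(1)},\qquad f(\Gamma_k)-f(\Gamma_*)=k^{-\min(1,2\lambda)+o(1)}.
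\]
For $\lambda>\frac12$ we have $k\,(f(\Gamma_k)-f(\Gamma_*))\to m$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (N3) the critical points of each rank form a discrete semi-algebraic set, so there are finitely many. In view of Theorem \ref{thm_conv} we may fix a KKT point $\Gamma_*$ and consider the sequences converging to it. By (N2), $H$ is invertible.

1) Suppose $H$ has a negative eigenvalue. Then $DT(\Gamma_*)$ has an eigenvalue larger than $1$, with eigenvector parallel to $\cX$. Split vectors parallel to $\cX$ as $u+w$, according to the eigenvalues in $(1,\infty)$ and in $[0,1]$. In suitable norms $|DT\,u|\ge c_1|u|$ and $|DT\,w|\le c_2|w|$, with $c_1>c_2>1$. In a small closed ball around $\Gamma_*$, a non-zero difference of two orbits with $|w|\le|u|$ keeps this property and grows geometrically. Hence the closed set of points of $\cX$ whose orbit stays in the ball meets each line in an unstable direction at most once, and is null. By Lemma \ref{subm}(b) almost no sequence converges to $\Gamma_*$.

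2) Suppose $H\succ0$ and $m=0$. Then $\Gamma_*$ is a strict local minimum of $f$, and $0\preceq I-H\prec I$ gives (a).

3) Suppose $H\succ0$ and $m\ge1$. By (N3), $\lambda\ne0$. Since $Y^{-1}$ is the lower right block of $\Gamma^{-1}$, Theorem \ref{thm_conv} shows that sequences converging to $\Gamma_*$ are collapsing. By Lemma \ref{local}(a), Lemma \ref{perron} applies to $B_k$. If $\lambda\ge1$, it gives $|B_k|\le k^{-1+o(1)}$. If $\lambda<1$, choose $\gamma$ as in Lemma \ref{perron}. Lemmas \ref{local}(b) and \ref{subm}(b) exclude the first alternative for almost every starting point, so $|B_k|=k^{-\lambda+o(1)}$.

For $\lambda<0$ this contradicts $B_k\to0$, so almost no sequence converges to $\Gamma_*$. For $\lambda>0$, \eqref{taylor} and $Y\succeq0$ show that $\Gamma_*$ is a strict local minimum of $f$. Finally, by Lemma \ref{local}(a),
\[
|\Gamma_k-\Gamma_*|\asymp k^{-1}+|B_k|,\qquad f(\Gamma_k)-f(\Gamma_*)=(1+o(1))\big(m/k+\langle B_k,\Lambda B_k\rangle\big).
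\]
This gives (b).
\end{proof}

\begin{remark}
There are only finitely many ways to delete entries from a sample. Suppose the complete sample has any joint density, entries are deleted by any mechanism, and the starting point is drawn independently from a density. Then, on the event that (H1) and (H2) hold, EM converges to a strict local maximum with probability one. This maximum need not be global.
\end{remark}

\section{Factor analysis}\label{sect_fa}
In factor analysis the observed vector is $L\zeta+\epsilon\in\mathbb R^p$, with independent $\zeta\sim N(0,I_q)$ and $\epsilon\sim N(0,\Psi)$, where $q<p$ and $\Psi=\diag(\psi_i)$. Given a sample covariance $S\succ0$, one minimizes
\[
f(L,\Psi)=\log\det\Sigma+\tr(\Sigma^{-1}S),\qquad \Sigma=LL^T+\Psi\succ0,\quad\Psi\succeq0 .
\]
The sublevel sets are compact. Put $G=\Sigma^{-1}-\Sigma^{-1}S\Sigma^{-1}$. We call a point \emph{critical} if $GL=0$ and $\psi_iG_{ii}=0$ for all $i$. It is a KKT point if also all $G_{ii}\ge0$. Heywood cases are points with some $\psi_i=0$.

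The averaged conditional expectations of $\zeta\zeta^T$, $\epsilon\zeta^T$ and $\epsilon\epsilon^T$ are $M=I-L^TGL$, $-\Psi GL$ and $\Psi-\Psi G\Psi$. So the EM algorithm of Rubin and Thayer \cite{rt} is
\[
L^+=L-\Psi GLM^{-1},\qquad \psi_i^+=r_i\psi_i,\qquad r_i=1-\psi_i(G_{ii}+t_i),\quad t_i=(GLM^{-1}L^TG)_{ii}.
\]
As in Lemma \ref{compact}, it preserves $\Psi\succ0$.

\begin{theorem}\label{thm_fa}
{\bf (Convergence including Heywood cases).}
For every $S\succ0$ and every starting point with $\Psi\succ0$, all accumulation points of the EM sequence are critical. If $(p-q)^2\ge p+q$, then for almost every $S$ and every such starting point the pairs $(L_kL_k^T,\Psi_k)$ converge, and all accumulation points are KKT points.
\end{theorem}

\begin{proof}
1) The matrix $M=(I-L^TP L)+L^TPSPL$, where $P=\Sigma^{-1}$, is a sum of positive semidefinite matrices without common kernel. It is thus uniformly positive definite on sublevel sets. The gain in the M step gives
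\[
f-f^+\ge\sum_i(\psi_it_i+r_i-1-\log r_i).
\]
Hence $r_i\to1$, the terms $\psi_it_i$ are summable along the sequence, and the steps tend to zero. The set $\Omega$ of accumulation points is connected, $f$ has a constant value $f_\infty$ on it, and its points satisfy $\Psi GL=0$ and $\psi_iG_{ii}=0$. The increments
\begin{equation}\label{psi}
1/\psi_i^+-1/\psi_i=(G_{ii}+t_i)/r_i
\end{equation}
are bounded, so $\Psi_k\succeq(c/k)I$ and $\sum_k|G_kL_k|^2/k<\infty$. Therefore $\Omega$ contains a critical point.

2) Take a point of $\Omega$. Let $Z=\{i:\psi_i=0\}$ and let $J$ be its complement. The rows of $L$ indexed by $Z$ are independent. After a rotation of the factors,
\[
L=\begin{pmatrix}L_0&0\\ \beta L_0&L_1\end{pmatrix}
\]
with $L_0$ invertible. Conditioning on the variables in $Z$ gives $f=f_Z(L_0)+f_{J|Z}(\beta,L_1,\Psi_J)$. By 1), the second summand is stationary. Every nearby loading matrix is, smoothly, a rotation of one of this form. So the point is critical if and only if $f_Z$ is stationary too, that is, $\Sigma_Z=S_Z$. Replacing $L_0$ by $S_Z^{1/2}$ therefore produces a critical point with value $f_\infty-\Delta$, where
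\[
\Delta=\tr(\Sigma_Z^{-1}S_Z)-\log\det(\Sigma_Z^{-1}S_Z)-|Z|\ge0 .
\]

There are finitely many critical values, as we see by writing $\psi_i=s_i^2$ and using Section \ref{sect_prep}. Near a critical point of $\Omega$ the set $Z$ can only shrink, so $\Delta$ is small, hence zero. The critical points thus form a non-empty open and closed subset of $\Omega$. This proves the first claim.

3) Consider critical triples $(C,\Psi,S)$, where $C=LL^T$ has a kernel of dimension $h\ge p-q$ and $J=\{j:\psi_j>0\}$ is fixed. By hypothesis $p\le h(h+1)/2$. Let $n_1,\dots,n_p\in\mathbb R^h$ be the rows of a basis matrix of $\ker C$, and suppose the $n_jn_j^T$, $j\in J$, span a space of dimension $|J|-s$.

If $s\ge1$, this span is a proper subspace of the symmetric $h\times h$ matrices. Once rows giving a basis of it are chosen, each of the other $s$ rows indexed by $J$ lies in a proper algebraic subset of $\mathbb R^h$. So $\ker C$ is confined to a set of codimension at least $s$ in the Grassmannian, and $(C,\Psi)$ to a set of dimension at most
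\[
p(p+1)/2-h(h+1)/2-s+|J| .
\]
Given $(C,\Psi)$, the symmetric $G$ with $GC=0$ and $G_{jj}=0$ for $j\in J$ form a space of dimension $h(h+1)/2-|J|+s$, and $S=\Sigma-\Sigma G\Sigma$. The critical triples thus have dimension at most $p(p+1)/2$.

For almost every $S$ there are consequently finitely many critical pairs $(C,\Psi)$. By 2) and connectedness, $(L_kL_k^T,\Psi_k)$ converges. Averaging \eqref{psi} shows that the limit of $G_{ii}$ is non-negative.
\end{proof}

\begin{remark}
The condition $(p-q)^2\ge p+q$ is the usual requirement of non-negative degrees of freedom. We have not proved the analogue of Theorem \ref{thm_max} for factor analysis, and we do not know whether convergence fails there for some $S$.
\end{remark}

\section{Failure of convergence}\label{sect_fail}
We return to missing values. The variables are $Z=(Z_1,Z_2)$, $W$ and $V=(V_1,V_2,V_3)$. Let $[s,t]=\{\pm(s,t),\pm(-t,s)\}$ and $\mathcal V=\{\pm(3,-1),\pm(-1,3)\}$. In each row of the following table all combinations of the listed values occur.
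\[
\begin{array}{l|l|c}
\text{observed variables}&\text{values}&\text{cases}\\ \hline
Z,W&Z\in[5,0],\ W=\pm1&8\\
Z&Z\in[48,30]&4\\
W&W=\pm7,\text{ each twice}&4\\
Z,V_i,V_j\ \ (i<j)&Z\in[2,2],\ (V_i,V_j)\in\mathcal V&3\times16\\
W,V_i,V_j\ \ (i<j)&W=\pm1,\ (V_i,V_j)\in\mathcal V&3\times8
\end{array}
\]
These $88$ cases satisfy (H1) and (H2) and are admissible. The matrices $S_P$ are invariant under rotations of $Z$, so $f$ is invariant and $T$ is equivariant. The first three rows are a rotation invariant version of Murray's bimodal example \cite{murray}.

Let $\one=(1,1,1)^T$, $U=(Z,W)$, $A_1=350/3$ and $A_2=335/3$. Define $\Gamma_*$ by $\mu=0$, $\Sigma_{VU}=0$ and
\[
\Sigma_U=\begin{pmatrix}A_1&0&35/\sqrt2\\0&A_2&0\\35/\sqrt2&0&7\end{pmatrix},\qquad \Sigma_V=\Xi_*:=7I-\tfrac73\one\one^T .
\]
Rotating $Z$ through the angle $\varphi$ turns $\Gamma_*$ into a matrix $\Gamma(\varphi)$. These matrices form a circle $\cC$. Put $f_*=f(\Gamma_*)$.

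\begin{theorem}\label{thm_fail}
{\bf (Non-convergence).}
For these data, $\cC$ is the set of global maxima of the likelihood on $\cK$. There is $\delta>0$ such that $f(\Gamma_k)\to f_*$ for every starting point in $\mathcal U=\{\Gamma\in\cK^\circ:f(\Gamma)<f_*+\delta\}$, and:
\begin{enumerate}
\item[(a)] For almost every starting point in $\mathcal U$ the EM sequence does not converge.
\item[(b)] For a non-empty open set of starting points in $\mathcal U$ we have $|\Gamma_k-\Gamma(\varphi_k)|=O(k^{-1/2})$, with angles satisfying $\varphi_k-\varphi_{k+1}\asymp1/k$. Every point of $\cC$ is then an accumulation point.
\end{enumerate}
\end{theorem}

The mechanism is a pursuit. The regression vector of $V_1+V_2+V_3$ on $Z$ shrinks most slowly along the major axis of $\Sigma_Z$, and so turns toward that axis. The axis turns away from it, because this lowers the variance of $V_1+V_2+V_3$.

\subsection{The likelihood}

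\begin{lemma}\label{circle}
The minimizers of $f$ on $\cK$ are the points of $\cC$, and $f-f_*\ge c\dist(\cdot,\cC)^2$ on $\cK$ near $\cC$, with $c>0$. With $\xi=c_0(V_1+V_2+V_3)$ and $c_0^2=6/539$, we also have
\begin{equation}\label{lower}
f-f_*\ge\tfrac23\Var(\xi|Z)+\tfrac13\Var(\xi|W).
\end{equation}
\end{lemma}

\begin{proof}
1) The data in each pattern have mean zero. In the last two rows of the table, factor the density by conditioning on $Z$, respectively $W$. Writing $\Sigma_{\cdot|\cdot}$ for conditional covariances, we get
\begin{equation}\label{split}
88(f-1)=f_U(\Sigma_U)+16h(\Sigma_{V|Z})+8h(\Sigma_{V|W})+\mathcal R .
\end{equation}
Here $\mathcal R$ collects the quadratic forms in $\mu$ and in the regression coefficients of $V$ on $Z$ and on $W$. On compact subsets of $\cK$ it is at least $c(|\mu|^2+|\Sigma_{VU}|^2)$. With $\vartheta$ the regression vector of $W$ on $Z$, the other terms are
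\begin{gather*}
f_U=60\log\det\Sigma_Z+6700\tr\Sigma_Z^{-1}+8\log\Sigma_{W|Z}+\frac{8+100|\vartheta|^2}{\Sigma_{W|Z}}+28\log\Sigma_W+\frac{220}{\Sigma_W},\\
h(\Xi)=\sum_{i<j}\left[\log\det\Xi_{\{i,j\}}+\tr(\Xi_{\{i,j\}}^{-1}S_V)\right],\qquad S_V=\begin{pmatrix}5&-3\\-3&5\end{pmatrix}.
\end{gather*}

2) Rotate so that $\vartheta=(\vartheta_1,0)$ with $\vartheta_1\ge0$. Let $s_1=\Var Z_1$ and $s_2=\Var(Z_2|Z_1)$, let $t$ be the regression coefficient of $Z_2$ on $Z_1$, and put $u=1/(1-\operatorname{corr}(Z_1,W)^2)$. Then
\begin{align*}
f_U={}&60\log s_2+\frac{6700(1+t^2)}{s_2}\\
&+60\log s_1+\frac{6600+100u}{s_1}+36\log\Sigma_W+\frac{220+8u}{\Sigma_W}-8\log u .
\end{align*}
The first line has a unique, non-degenerate minimum at $t=0$, $s_2=A_2$. The second has positive definite Hessian in $(\log s_1,\log\Sigma_W,\log u)$ everywhere, and is stationary at $s_1=A_1$, $\Sigma_W=7$, $u=4$. So $f_U$ is minimal exactly at the rotations of the stated $\Sigma_U$, with quadratic growth.

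3) On the vectors $(1,1)$ and $(1,-1)$, the $2\times2$ blocks of $\Xi_*$ have eigenvalues $7/3$ and $7$, while $S_V$ has eigenvalues $2$ and $8$. This gives $\nabla h(\Xi_*)=\frac2{49}\one\one^T$. Note also that $\Xi_*\one=0$.

Up to a constant, $h$ is the sum of $s-1-\log s$ over the six eigenvalues $s$ of the matrices $\Xi_{\{i,j\}}^{-1}S_V$. At $\Xi_*$ this sum is $3\log\frac{49}{48}<\frac1{16}$, whereas an eigenvalue $s\le\frac12$ contributes at least $\log2-\frac12>\frac16$. So $\{h\le h(\Xi_*)+\frac1{10}\}$ lies in the convex set where $0\prec\Xi_{\{i,j\}}\prec2S_V$ for all $i<j$.

On that set $h$ has positive definite Hessian, since the summand with block $\Xi'$ contributes $\tr(\Delta\Xi'^{-1}\Delta\Xi'^{-1}(2S_V-\Xi')\Xi'^{-1})$ in direction $\Delta$. Therefore $\Xi_*$ is the unique minimizer of $h$ among positive semidefinite matrices, and near $\Xi_*$
\[
h(\Xi)\ge h(\Xi_*)+\tfrac2{49}\one^T\Xi\one+c|\Xi-\Xi_*|^2 .
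\]
The four terms of \eqref{split} are simultaneously minimal exactly on $\cC$. Adding their lower bounds gives both inequalities near $\cC$.
\end{proof}

We use the coordinates $(A,B,Y)$ of Section \ref{sect_nf} for the variables
\[
1,\quad Z_1/\sqrt{A_1},\quad Z_2/\sqrt{A_2},\quad W',\quad D_1,\quad D_2,\quad \xi .
\]
Here $W'$ is the standardized residual of $W$ on $Z_1$, and $D_1,D_2$ are orthonormal contrasts of $V$, all under $\Gamma_*$. Now $Y$ is a scalar, and we regard $B=(\beta_0,\dots,\beta_5)$ as a column. By minimality and \eqref{zero}, $f_A$ and $f_B$ vanish on $\cC$.

Take $A=I$ and $\beta_4=\beta_5=0$. Then $V$ is the sum of $\xi\one/(3c_0)$ and a vector with covariance $\Xi_*$ independent of $(U,\xi)$. Let $\bar\xi$ and $\bar v$ be the conditional mean and variance of $\xi$ given $Z$, or given $W$. By the eigenvalues in step 3) above, a case from the last two rows changes $88f$ on average by $\frac6{49}(\bar v+7\bar\xi^2)/(9c_0^2)=\frac{88}{72}(\bar v+7\bar\xi^2)$, to leading order. The average of $\bar v+7\bar\xi^2$ over the data is
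\begin{align*}
&Y+\beta_3^2+7\beta_0^2+28(\beta_1^2/A_1+\beta_2^2/A_2)&&\text{for the 48 cases with }Z,\\
&Y+\beta_1^2+\beta_2^2+\beta_3^2+7\beta_0^2&&\text{for the 24 cases with }W.
\end{align*}
The second line uses that $7W^2=\Sigma_W$ in these cases. Hence, up to $O((Y+|B|^2)^2)$,
\begin{equation}\label{quad}
f-f_*=Y+7\beta_0^2+\lambda_1\beta_1^2+\lambda_2\beta_2^2+\beta_3^2,\qquad \lambda_j=\frac13+\frac{56}{3A_j}.
\end{equation}
In particular $f_Y=1$ on $\cC$, as required in Section \ref{sect_nf}. With $\sigma=\sqrt{A_2/A_1}$, the data were chosen so that
\begin{equation}\label{numbers}
\lambda_1=\frac{37}{75}<\frac12<\lambda_2=\frac{503}{1005},\qquad \lambda_1-\sigma^2\lambda_2=\frac1{70}>0 .
\end{equation}

\subsection{The EM map in a rotating frame}
Rotations act by $B\mapsto e^{\varphi J}B$ and $A\mapsto e^{-\varphi J^T}Ae^{-\varphi J}$, and they fix $Y$. The range of $J$ is spanned by $e_1,e_2$, and
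\[
Je_1=\sigma e_2,\qquad Je_2=-e_1/\sigma .
\]
The tangent to $\cC$ at $A=I$ is $\tau=-(J+J^T)\ne0$. Let $\mathcal S$ be the space of symmetric matrices which are orthogonal to $\tau$ and have entry $00$ equal to zero. Each $\Gamma$ near $\cC$ with $\Gamma_{00}=1$ is the rotation, through an angle $\varphi$, of a point near $\Gamma_*$ with $A-I\in\mathcal S$. From now on $A,B$ denote the coordinates of this point.

Since $A^+_{00}=1$ in \eqref{ABY} and $(f_A,f_B,f_Y)$ is constant on $\cC$, the operator $H$ preserves $\mathcal S$, and $f_{AB}B+f_{AY}Y\in\mathcal S$. By Lemma \ref{circle}, $0\prec H\preceq I$ on $\mathcal S$. Define $a\in\mathcal S$ and $\Lambda$ by \eqref{Lambda}, inverting $H$ on $\mathcal S$, and put $x=(a,B,Y)$. Then $(\varphi,x)$ are analytic coordinates near $\cC$ on $\{\Gamma_{00}=1\}$. This hyperplane is $\cX$, since the maximal patterns have only the index $0$ in common.

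\begin{lemma}\label{frame}
In these coordinates $\varphi^+=\varphi+\omega(x)$, and $x^+$ is given by \eqref{nf} with $M(x)=e^{-\omega(x)J}$. The function $\omega$ is analytic, and with $\kappa=2/|\tau|^2$,
\begin{equation}\label{omega}
\omega(x)=\kappa\langle\Lambda B,JB\rangle+O\big(|x|(|a|+|Y|)+|x|^3\big).
\end{equation}
Moreover, $\Lambda=\diag(7,\lambda_1,\lambda_2,1,\Lambda_D)$ with a $2\times2$ block $\Lambda_D\succeq I$.
\end{lemma}

\begin{proof}
1) By equivariance we may take $\varphi=0$. Then $\omega$ is the angle of $A-Af_AA$. The angle vanishes on $I+\mathcal S$ and has derivative $\langle\tau,\cdot\rangle/|\tau|^2$ at $I$, so
\[
\omega=-\langle\tau,f_A\rangle/|\tau|^2+O(|x||f_A|).
\]
Rotation invariance of $f$ gives $\langle f_B,JB\rangle=\langle f_A,J^TA+AJ\rangle=-\langle\tau,f_A\rangle+O(|x||f_A|)$. Inserting $f_A=Ha+O(|x|^2)$ and $f_B=2\Lambda B+O(|a|+|Y|+|B|^2)$ proves \eqref{omega}. Rotating the result of \eqref{ABY} back through the angle $\omega=O(|x|^2)$ gives \eqref{nf}.

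2) The function $f$ is invariant under $V\mapsto-V$ and under permutations of the $V_i$. The directions in $(A,B)$ which are odd under the former and fixed by the latter are exactly those of $\beta_0,\dots,\beta_3$. So the Hessian does not couple these with $A,\beta_4,\beta_5$, and \eqref{quad} gives their part of $\Lambda$. If only $\beta_4,\beta_5$ are non-zero and $a=0$, $Y=0$, then both variances in \eqref{lower} equal $|B|^2+O(|B|^3)$. Comparison with \eqref{taylor} gives $\Lambda_D\succeq I$.
\end{proof}

For $B=\beta_1e_1+\beta_2e_2$, \eqref{numbers} gives
\begin{equation}\label{nu}
\kappa\langle\Lambda B,JB\rangle=-\nu\beta_1\beta_2,\qquad \nu=\kappa/(70\sigma)>0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm_fail}}
1) The function $C\mapsto f(CC^T)$ has the rational gradient $2GC$, so $f$ has finitely many critical values on $\cK$. Choose $\delta$ so that none lies in $(f_*,f_*+\delta)$. By Lemma \ref{descent}, $f(\Gamma_k)\to f_*$ for starting points in $\mathcal U$.

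2) We prove (b). Put $b=B/\sqrt Y$, and let $b'$ collect its coordinates other than $b_1,b_2$. With $c_1=\frac12-\lambda_1>0$ and $c_2=\lambda_2-\frac12>0$, define
\[
\mathcal E(b_1,b_2)=\tfrac\nu2(\sigma b_1^2+b_2^2/\sigma)-c_2\log b_1-c_1\log b_2,\qquad b_1,b_2>0 .
\]
Its sublevel sets are compact subsets of the open quadrant. Fix $\mathcal E_0>\min\mathcal E$, and suppose that
\begin{equation}\label{trap}
0<Y<\eps,\qquad |a|<Y^{3/4},\qquad |b'|<Y^{1/8},\qquad \mathcal E<\mathcal E_0+1 .
\end{equation}
Then $x=O(Y^{1/2})$. With constants independent of small $\eps$, Lemma \ref{frame} and \eqref{nu} give
\begin{gather*}
Y^+=Y-Y^2+O(Y^{5/2}),\qquad \omega=-\nu Yb_1b_2+O(Y^{9/8}),\\
b^+=b+Y(\tfrac12I-\Lambda)b-\omega Jb+O(Y^{5/4}).
\end{gather*}
We have $|a^+|\le\rho Y^{3/4}+O(Y)$ with $\rho<1$. Since $\Lambda\succeq I$ on the coordinates of $b'$, which $J$ does not affect, we also have $|b'^+|\le(1-Y/2)Y^{1/8}+O(Y^{5/4})$. So the first three conditions in \eqref{trap} pass to the next iterate. The remaining coordinates satisfy
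\begin{align*}
b_1^+&=b_1+Yb_1(c_1-\nu b_2^2/\sigma)+O(Y^{9/8}),\\
b_2^+&=b_2+Yb_2(\nu\sigma b_1^2-c_2)+O(Y^{9/8}).
\end{align*}
The leading terms form a Lotka-Volterra system in $(b_1^2,b_2^2)$, with first integral $\mathcal E$. Hence
\[
|\mathcal E^+-\mathcal E|\le CY^{9/8}\le C'\big(Y^{1/8}-(Y^+)^{1/8}\big).
\]
These bounds telescope. Take $\eps$ small, with $C'\eps^{1/8}<1$, and start at a point satisfying \eqref{trap} and $\mathcal E<\mathcal E_0$. Such points form a non-empty open subset of $\mathcal U$. By induction \eqref{trap} holds for all $k$. Then $kY_k\to1$, $x_k=O(k^{-1/2})$ and $b_1b_2\asymp1$, so $-\omega(x_k)\asymp1/k$. This proves (b).

3) We prove (a). Suppose a sequence started in $\mathcal U$ converges. Then $x_k\to0$ and $\varphi_k\to\varphi_\infty$. Averaging \eqref{dual} gives $kY_k\to1$, so the orbit is collapsing. The vectors $\hat B_k=e^{(\varphi_k-\varphi_\infty)J}B_k$ satisfy
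\[
\hat B_{k+1}=\hat B_k-e^{(\varphi_k-\varphi_\infty)J}Y_k\Phi(x_k).
\]
By Lemma \ref{local}(a), Lemma \ref{perron} applies to them with $\frac12<\gamma<\lambda_2$. The product of a null set of $x$ with the circle of angles is null. So Lemmas \ref{local}(b) and \ref{subm}(b) exclude the alternative $B_k=O(k^{-\gamma})$ for almost every starting point.

4) In the other alternative $|B_k|=k^{-\lambda_1+o(1)}$, so $k|B_k|^2\to\infty$ and $|a_k|+Y_k=O(|B_k|^2)$. Moreover $B_k/|B_k|$ tends to $e_1$ or to $-e_1$, since $B_{k+1}-B_k=o(|B_k|)$. We treat $e_1$, the other sign being identical. Put $v=kY$. For any $\eps>0$ the orbit eventually lies in the convex sets
\[
\mathcal W_k=\big\{x:\ |x|\le\eps,\ \ |x-(0,\beta_1e_1,0)|\le\eps\beta_1,\ \ \beta_1\ge(\eps k)^{-1/2},\ \ |v-1|\le\eps\big\}.
\]
Let $\omega_2$ be the quadratic part of $\omega$. Then
\[
B^+=B-\omega_2(x)JB-Y\Phi(x)+O(|x|^4).
\]
By \eqref{omega} and \eqref{nu}, $\omega_2$ vanishes at $(0,e_1,0)$. So at this point the derivative of $-\omega_2(x)JB$ with respect to $B$ has the form $\delta B\mapsto\ell(\delta B)e_2$, where $\ell$ is linear and $\ell(e_2)=\nu\sigma$.

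On $\mathcal W_k$ we have $1/k\le\eps\beta_1^2$. In the variables $(a,B,v)$, the derivatives of $Y\Phi$, of the quartic remainder and of $v^+-v$ are therefore $O(\eps\beta_1^2)$. By homogeneity of the cubic term, the differences $\alpha=\delta a$ and $z=(\delta B,\delta v)$ of two orbits in $\mathcal W_k$ satisfy \eqref{eq_cone} with
\[
E(\delta B,\delta v)=(\ell(\delta B)e_2,0).
\]
Here $s_k$ is the average of $\beta_1^2$ over the segment between the two iterates, so $1/(\eps k)\le s_k\le\eps^2$.

The largest eigenvalue of $E$ is $\nu\sigma>0$, with eigenvector $(e_2,0)$, and $\sum s_k=\infty$. Suppose two orbits lie in $\mathcal W_k$ for all $k\ge k_0$ and differ at time $k_0$ by a non-zero multiple of $(0,e_2,0)$. For small $\eps$, Lemma \ref{cone} makes their difference unbounded, which is impossible. By Fubini's theorem, the points $x_{k_0}$ of orbits which stay in $\mathcal W_k$ from time $k_0$ on form a null set. Taking the union over $k_0$ and using Lemma \ref{subm}(b) excludes this alternative too, for almost every starting point. This proves (a). \qed

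\begin{remark}
1) In (b) the conditional mean of the missing $Z$, in a case with $W=7$, accumulates on a whole circle of radius $35/\sqrt2$. So the convergence of conditional laws in \cite[Thm.~2]{noll} fails without interiority. In the natural parameters used there, singular covariances lie at infinity.

2) The rotation is slow, since the angle grows like $\log k$, and the steps tend to zero. A stopping rule based on the size of the steps or on the gain in likelihood will report convergence.
\end{remark}

\begin{example}
{\bf (Arbitrarily slow convergence).}
Keep only the variables $W,V$ and the last row of the table, and add two cases in which only $W=\pm w$ is observed. As in Lemma \ref{circle}, the likelihood has a unique maximum, with $\mu=0$, $\Sigma_{VW}=0$, $\Sigma_V=\Xi_*$ and $\Sigma_W=(12+w^2)/13$. The computation leading to \eqref{quad} and Lemma \ref{frame} shows that it is non-degenerate. One eigenvalue of $\Lambda$ is $7/\Sigma_W$, and the others are at least $1$. For $w\ge9$ we get
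\[
\lambda=91/(12+w^2).
\]
By the implicit function theorem, all nearby data have a singular local maximum with nearly the same $\lambda$. So the exponent in Theorem \ref{thm_max} is arbitrarily small on suitable open sets of data. For $w=30$ the error decreases more slowly than $k^{-1/10}$.
\end{example}

\end{document}
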